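\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\tr{\mathop{\rm tr}\nolimits}
\def\E{{\sf E}}

\begin{document}

\title{DANGEROUS OPERATORS AND INTERMITTENCY IN THE STOCHASTIC
NAVIER--STOKES EQUATION: ALL-LOOP RESULTS IN INFINITE DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Navier--Stokes equation with a random force of spectrum $k^{4-d-2\eps}$
is studied for $d\to\infty$ to all orders of perturbation theory. The trace
moments of the velocity gradient, bare or coarse-grained on a scale $\ell$,
are reduced to ordinary differential equations. Galilean invariant operators
with the exact critical dimensions $6-10\eps/3$ and $8-16\eps/3$ are found.
Both dimensions become negative below the physical value $\eps=2$. The
inertial-range skewness of the gradient stays finite. For $\eps>3/2$ its
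flatness grows with the integral scale $L$ as $(L/\ell)^{\zeta}$, where
$\zeta=\min(16\eps/3-8,\,4-4\eps/3)$.
\end{abstract}

\maketitle

\section{Introduction}

A theory of developed turbulence should derive the statistics of small eddies
from the equations of motion and decide whether it depends on the integral
scale $L$. Kolmogorov's phenomenology assumes that it does not, whereas
measurements of high-order moments indicate that it does \cite{Frisch}. The
field theoretic renormalization group (RG) addresses this question for the
Navier--Stokes (NS) equation stirred by a force with the spectrum
$k^{4-d-2\eps}$ \cite{RG,book}. It gives the exact dimension $z=2-2\eps/3$ of
the frequency, and other universal quantities as series in $\eps$. The
physical value is $\eps=2$.

The second order of these series was reached by Adzhemyan, Antonov,
Kompaniets and Vasil'ev \cite{two,twolong}. They calculated the ultraviolet
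(UV) correction exponent $\omega$ and obtained the Kolmogorov constant and the
skewness factor from a universal ratio of amplitudes. For $d=3$ these results
were refined by summing the singularities at $d=2$ \cite{improved}, but no
further loop has been added. For $d\to\infty$ the amplitude ratio is known to
third order \cite{three}, and $\omega$ to four \cite{four} and five
\cite{five} loops.

To put $\eps=2$ in an amplitude ratio, one has to assume that the ratio has a
finite limit as $L\to\infty$. According to the operator product expansion,
this can fail if some Galilean invariant composite operator is ``dangerous,''
that is, has a negative critical dimension. Such operators produce the
anomalous scaling in Kraichnan's model \cite{Kraich}. In the NS model they are
absent at small $\eps$, so they can be identified reliably only from exact
dimensions. The dissipation rate has the dimension $4-2\eps$ \cite{AVP}.
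Operators of canonical dimensions six and eight were examined in
\cite{six,eight}, and the powers of the dissipation rate at $d=\infty$, to one
loop, in \cite{Runov}. No dangerous invariant operator was established for
$\eps<2$. Reference \cite{twolong} records the question as open and adopts the
finite limit as an assumption. Intermittency has often been expected to
disappear at $d=\infty$ (see the discussion in \cite{three,five}), although
Burgers-like scaling has also been proposed \cite{FFO}.

In this paper we answer the question for $d\to\infty$. We sum the whole
perturbation series for the skewness, the flatness and the higher moments of
the velocity gradient. Dangerous invariant operators do exist, and their
dimensions are given by (\ref{dims}). For $\eps>3/2$ they make the
inertial-range flatness diverge with $L$, with the exponent (\ref{main}). As in
\cite{three,four,five}, the limit $d\to\infty$ is taken in each order of
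perturbation theory, at fixed $L$. We make no claim about $d=3$.

\section{The model and the counting of powers of $d$}

We write the stochastic NS equation for the transverse velocity field $\varphi$
as
\begin{equation}
\partial_t\varphi=\nu\partial^2\varphi+\Pi\,[f-(\varphi\partial)\varphi],
\label{NS}
\end{equation}
where $\nu$ is the bare viscosity and the transverse projector $\Pi$ accounts
for the pressure. We consider the stationary state. The force is Gaussian, with
zero mean and
\begin{equation}
\langle f_i({\bf x},t)f_j({\bf x}',t')\rangle=\delta_{ij}\,\delta(t-t')\,
F\big(|{\bf x}-{\bf x}'|^2/d\big),\qquad
F(R)=D\int_{L^{-2}}^{\Lambda^2}\lambda^{1-\eps}e^{-\lambda R/2}\,d\lambda .
\label{force}
\end{equation}
For $L,\Lambda\to\infty$ its spectrum is exactly proportional to
$k^{4-d-2\eps}$. The limits of integration regularize it and become sharp
cutoffs at $k=1/L$ and $k=\Lambda$ when $d\to\infty$. We take $0<\eps<2$ and
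keep $D$, hence the energy input per component, fixed as $d\to\infty$
\cite{three}.

Let $A_{ij}=\partial_j\,e^{\ell^2\partial^2/2}\varphi_i$ be the velocity
gradient coarse-grained on the scale $\ell\ge0$. We study
\begin{equation}
M_{2n}=\lim_{d\to\infty}\frac{\langle\tr(A^TA)^n\rangle}{d},\quad
M_3=\lim_{d\to\infty}\frac{\langle\tr A^TAA\rangle}{d},\quad
{\cal S}_\ell=\frac{M_3}{M_2^{3/2}},\quad {\cal F}_\ell=\frac{M_4}{M_2^2}.
\label{obs}
\end{equation}
These are tied to the customary quantities by isotropy. At large $d$ the
structure function used in \cite{two} satisfies $r\partial_rS_2=4\ell^2M_2$
with $r^2=2d\ell^2$, and the skewness of $A_{11}$ is $6{\cal S}_\ell/\sqrt d$.
For the derivative $A{\bf n}$ along a unit vector ${\bf n}$, averaging over
${\bf n}$ gives at any $d$
\begin{equation}
\frac{\langle|A{\bf n}|^4\rangle}{\langle|A{\bf n}|^2\rangle^2}-1\ \ge\
\frac{2}{d+2}\left[\frac{d\,\langle\tr(A^TA)^2\rangle}
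{\langle\tr A^TA\rangle^2}-1\right].
\label{flat}
\end{equation}
The bracket tends to ${\cal F}_\ell-1$.

Iteration of (\ref{NS}) represents $\varphi$ as a sum of tree diagrams with
forces at the leaves, and averaging joins the forces in pairs. Following
\cite{three}, we take the momenta of these pairs as the independent variables.
For a pair $\alpha$ we write $\delta_{ij}\exp(-\lambda r^2/2d)$ as the average
of $e_ie_j\exp({\rm i}{\bf q}\cdot{\bf r})$. Here ${\bf e}={\bf e}_\alpha$ and
${\bf q}={\bf q}_\alpha$ are independent Gaussian vectors with covariances
$\delta_{ij}$ and $\lambda\delta_{ij}/d$.

Every line carries a sum of momenta $\pm{\bf q}_\alpha$. Diagrams in which such
a sum is identically zero contain $\langle\varphi\rangle=0$ and are dropped.
The other denominators have inverse moments bounded uniformly at large $d$,
because $\lambda\ge L^{-2}$. The expansion of a diagram in $1/d$ is therefore
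obtained by expanding it in the products ${\bf q}_\alpha\cdot{\bf q}_\beta$
about their means and applying Wick's theorem to all the vectors. In each term
the Kronecker symbols close into index loops. A loop gives a factor $d$, and a
contraction of two ${\bf q}$'s gives $1/d$. The vector ${\bf e}_\alpha$ occurs
exactly twice, so its contraction lies on a definite loop $C_\alpha$.

Form a graph $\Gamma$ whose vertices are the index loops. For each contraction
of two vectors ${\bf q}_\alpha$, draw an arrow from the loop on which it lies
to $C_\alpha$. The term is then proportional to
\begin{equation}
d^{\,(\text{number of vertices})-(\text{number of arrows})}.
\label{count}
\end{equation}
Whenever a vector is multiplied by ${\bf q}_\alpha$, an arrow leads from its
loop to $C_\alpha$. By induction on the size of a tree diagram, all its loops
are connected in $\Gamma$ to the loop carrying its free index. Hence $\Gamma$
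is connected for a single trace or scalar product, and also for a cumulant of
several of them. By (\ref{count}) all these quantities are $O(d)$, and only the
terms in which $\Gamma$ has no cycle contribute at that order.

It follows that the projectors can be omitted. Suppose that the longitudinal
part $-k_ik_j/k^2$ of $\Pi$ is taken on some line. Choose such a line with no
other one below it, that is, between it and the leaves. The vector ${\bf e}$ of
each force below this line is multiplied by the momentum ${\bf q}$ of a force
below the same line, either at an advection vertex or through ${\bf k}$. Thus
every loop $C_\alpha$ of these forces has an outgoing arrow that ends in the
same finite set of loops, and $\Gamma$ contains a cycle. We may therefore put
$\Pi=1$ in the leading order. The role of the pressure at large $d$ has been
debated \cite{FFR,FFO}; the present statement concerns the quantities just
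listed.

\section{Summation of the diagrams and the UV correction exponent}

We use backward Lagrangian paths with noise, as in \cite{CI,DE}:
\begin{equation}
d{\bf X}=-\varphi({\bf X},t-\sigma)\,d\sigma+\sqrt{2\nu}\,d{\bf W},\qquad
{\bf X}(0)={\bf x}+\ell\boldsymbol\xi .
\end{equation}
Here ${\bf W}$ is a Wiener process and $\boldsymbol\xi$ a standard Gaussian
vector. Let $\E$ be the average over both, and $\E_u$ the average over the
noise after the time $u$. These vectors add contractions but no arrows to
$\Gamma$, so the counting of Sec.~II applies to ${\bf X}$ as well.

For $\Pi=1$ the Feynman--Kac formula reads
$\varphi({\bf X}(u),t-u)=\E_u\int_u^\infty f({\bf X}(s),t-s)\,ds$. Let
${\cal J}=\partial{\bf X}/\partial{\bf x}$, and let $G(s)$ be the matrix
$\partial_jf_i$ at $({\bf X}(s),t-s)$. Differentiation in ${\bf x}$ gives
\begin{equation}
{\cal J}(\sigma)=1-\int_0^\sigma\! du\int_u^\infty\! ds\,
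\E_u[G(s){\cal J}(s)],\qquad A=\E\int_0^\infty G(s){\cal J}(s)\,ds .
\label{J}
\end{equation}
By iteration, $A$ and $J=\E{\cal J}$ become sums of strings
$G(s_1)\cdots G(s_n)$. The factor $G(s_{i+1})$ is evaluated on a path that
branches from the preceding one at a time $u<\min(s_i,s_{i+1})$. Taken alone,
each of these paths is distributed as ${\bf X}$. Different matrices in a trace
have independent noises.

Each $G$ has the form
$\pm{\rm i}\,{\bf e}_\alpha{\bf q}_\alpha^T
\exp(\pm{\rm i}{\bf q}_\alpha\cdot{\bf X})$. Call the two vectors in front of
the exponential principal; the phase contains further forces through ${\bf X}$.
Now go around the trace. Passing a factor from its ${\bf e}$ to its ${\bf q}$,
or back, we move along an arrow of $\Gamma$, so the trace defines a closed
walk. In a graph without cycles a closed walk crosses each arrow equally often
in the two directions, and an arrow contains only two ${\bf q}$'s. Therefore
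each $G$ is paired with a $G^T$ of the trace, and their principal ${\bf q}$'s
are contracted with each other. Since every arrow separates $\Gamma$, the
pairing is non-crossing.

The phases of different pairs average independently. To see this, shrink the
connected subgraph of principal arrows to a point; this creates no cycle. If
the phases of two pairs $\alpha$ and $\beta$ shared a contraction of forces or
of noise, two directed walks would lead from its loop to that point. One would
end with an arrow of ${\bf q}_\alpha$ and the other with an arrow of
${\bf q}_\beta$. This is impossible, because in a graph without cycles there is
at most one directed walk between two vertices.

The phase of a pair is
$\exp[{\rm i}{\bf q}_\alpha\cdot({\bf X}-{\bf X}')]$. The two paths have
independent noises, since a $G$ and a $G^T$ come from different matrices. They
do not depend on ${\bf q}_\alpha$, since both forces of the pair are already
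used. Averaging over ${\bf q}_\alpha$ gives
$\exp(-\lambda|{\bf X}-{\bf X}'|^2/2d)$. All cumulants of
$|{\bf X}-{\bf X}'|^2$ are $O(d)$, so the exponent may be replaced by its mean.
The result does not depend on the branching times, which can then be integrated
out.

We arrive at the following rule. The limit of $d^{-1}\langle\tr(\cdots)\rangle$
is the sum over all non-crossing pairings of the factors $G$ with the factors
$G^T$, integrated over their times. Neighbours within a string are connected by
a link $-K(s_i,s_{i+1})$, and each pair contributes $w(s)\delta(s-s')$, where
\begin{equation}
K(s,s')=\min(s,s'),\qquad w(s)=-2F'(R(s)),\qquad
R(s)=\lim_{d\to\infty}\frac{\langle\E|{\bf X}(s)-{\bf X}'(s)|^2\rangle}{d}.
\label{rule}
\end{equation}
A string of $J(\sigma)$ starts with the link $-K(\sigma,s_1)$. Such pairings
are those of circular elements in free probability \cite{NS}. In particular,
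for $\chi(\sigma)=\lim d^{-1}\langle\tr J^TJ\rangle$ only nested pairings are
possible, and
\begin{equation}
\chi(\sigma)=1+\int_0^\infty K^2(\sigma,s)\,w(s)\chi(s)\,ds .
\label{chi}
\end{equation}

Two identities for the true incompressible flow close the system. Let
${\bf Y}=\E{\bf X}$ and $v=\E|{\bf X}|^2-|{\bf Y}|^2$, so that
$J=\partial{\bf Y}/\partial{\bf x}$ and $R=\lim2\langle v\rangle/d$.
Coarse-graining is a heat flow in $\ell^2$, whence
$\partial v/\partial\ell^2=\partial^2v/2+\tr J^TJ$. Next, for $\ell=0$ the
process ${\bf Y}(\sigma-u;{\bf X}(u),t-u)$ is a martingale in $u$ that runs
from ${\bf Y}$ to ${\bf X}(\sigma)$. It\^o's isometry gives
$v=2\nu\int_0^\sigma\E\tr J^TJ\,du$, with $J$ taken at the same arguments; this
is a fluctuation--dissipation relation of the type found in \cite{DE}. We
average both identities, using homogeneity, stationarity and conservation of
volume. With $R_0=2\ell^2$ and $\rho=R|_{\ell=0}$, the result is
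\begin{equation}
\partial R/\partial R_0=\chi,\qquad \rho'(\sigma)=4\nu\chi|_{\ell=0}.
\label{ident}
\end{equation}
For $\ell=0$ this makes $w\chi=-(2\nu)^{-1}dF(\rho)/ds$, and the derivative of
(\ref{chi}) becomes
\begin{equation}
\rho''=4\sigma F(\rho),\qquad\rho(0)=0,\quad\rho'(0)=4\nu .
\label{rho}
\end{equation}
Integrating (\ref{chi}) over $R_0$, we find for $h=R-\rho$
\begin{equation}
h(\sigma)=R_0+2\int_0^\infty K^2(\sigma,s)\,[F(\rho)-F(\rho+h)]\,ds .
\label{h}
\end{equation}

These equations determine the perturbation series in $D$ and continue it
analytically to all $D>0$. Indeed, (\ref{rho}) has a global solution with
bounded $\rho'$. The positive operator with kernel $K^2w$ at $\ell=0$ maps
$\rho'$ to $\rho'-4\nu$, so it is a contraction in the maximum norm with the
weight $1/\rho'$. Since $w$ decreases with $R$, the same holds for $\ell>0$ and
for the map in (\ref{h}). All sums of nested pairings used below therefore
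converge.

Equation (\ref{rho}) can be tested against the multiloop calculations. For
$F\propto R^{\eps-2}$ it has a solution $\rho\propto\sigma^a$ with
\begin{equation}
a=2/z=3/(3-\eps).
\end{equation}
Perturbations $\sigma^b$ of this solution satisfy $b(b-1)=(\eps-2)a(a-1)$.
Hence
\begin{equation}
\omega=z(a-b)=1+\frac{\eps}{3}-\sqrt{1-\frac{10\eps}{3}+\frac{13\eps^2}{9}}
=2\eps+\frac23\eps^2+\frac{10}{9}\eps^3+\frac{56}{27}\eps^4
+\frac{340}{81}\eps^5+\dots
\label{omega}
\end{equation}
All five known coefficients \cite{three,four,five} are reproduced. The rational
continuation conjectured in \cite{five} differs from (\ref{omega}) at the next
order. Where the square root is imaginary, the real part of $\omega$ is still
positive, and we show below that $\rho$ keeps its scaling for all $\eps<2$.

\section{Moments of the velocity gradient and dangerous operators}

Draw the strings of a trace on a circle and the pairs as chords, and call the
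point where two strings meet a joint. The sum of all non-empty nests of chords
around a joint, with the time $s$ on the outermost chord, is
$P(s)=w(s)\chi(s)$. Put $\Psi(\sigma)=\int_\sigma^\infty P\,ds$.

In $\tr A^TA$ there is a single nest. In $\tr A^TAA$ the string of $A^T$ is
shared between two nests, with one link between them. In $\tr(A^TA)^2$ each
string is paired only with its two neighbours. The nests then surround all four
joints, or three of them (four choices), or two opposite ones (two choices).
Thus, for any $\ell$,
\begin{equation}
M_2=\Psi(0),\qquad M_3=-\int_0^\infty\Psi^2\,d\sigma,\qquad
M_4=2M_2^2+4\int_0^\infty P(\sigma)\Big(\int_0^\sigma\Psi\,ds\Big)^2d\sigma+V,
\label{M}
\end{equation}
\begin{equation}
V=\int K(s_1,s_2)K(s_2,s_3)K(s_3,s_4)K(s_4,s_1)\prod_{i=1}^4P(s_i)\,ds_i .
\label{V}
\end{equation}
In the rest of this section $\ell=0$, and then $\Psi=F(\rho)/2\nu$.

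Two exact relations check these formulas to all orders. The value
$M_2=F(0)/2\nu$ is the energy balance. The balance of $\tr A^TA$ requires
$\nu\langle|\partial A|^2\rangle/d=-M_3-F'(0)$. Its left-hand side is
$-2\nu\,\partial M_2/\partial R_0$, which equals
$4\nu\int F''(\rho)\chi^3d\sigma$ by (\ref{chi}) and (\ref{ident}). Two
integrations by parts with (\ref{rho}) turn this into
$\int F(\rho)^2d\sigma/4\nu^2-F'(0)$, as required.

Now let $L\to\infty$ at fixed $\nu$, $D$ and $\Lambda$. We write $\lesssim$ and
$\asymp$ for one-sided and two-sided bounds with constants independent of $L$
and, later, of $\ell$. The borderline values $\eps=3/2$ and $9/5$, that is,
$a=2$ and $5/2$, are excluded.

By (\ref{force}), $|F^{(k)}(R)|\asymp(1+R)^{\eps-2-k}$ for $R\lesssim L^2$, with
exponential decay in $R/L^2$ beyond. Define $T$ by $\rho(T)=L^2$. Since
$F(\rho(\sigma))$ decreases, (\ref{rho}) gives $\rho'\ge2\sigma^2F(\rho)$, and
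so $\rho\gtrsim\sigma^a$ for $1\le\sigma\le T$. Then
$F(\rho)\lesssim\sigma^{a-3}$, and (\ref{rho}) gives the opposite bound. Hence
\begin{equation}
T\asymp L^z,\qquad w\asymp(1+\sigma)^{-3},\qquad
\chi\asymp(1+\sigma)^{a-1}\qquad(\sigma\le T).
\label{est}
\end{equation}
For $\sigma>T$ we have $\rho'\asymp T^{a-1}$, and $w$ decays exponentially in
$\sigma/T$. All integrals are therefore cut off at $T$.

Let $B=\int\sigma P\,d\sigma$. It is bounded for $a<2$, and $B\asymp T^{a-2}$
for $a>2$. From $K(s,s')\le\sqrt{ss'}$ and the positivity of the integrand in
(\ref{V}),
\begin{equation}
\Big(\frac T2\int_{T/2}^TP\,ds\Big)^4\le V\le B^4 .
\label{Vb}
\end{equation}
The middle term of $M_4$ is at most $4M_2B^2$. So $M_4$ is bounded for $a<2$,
and $M_4\asymp T^{4a-8}$ for $a>2$. Likewise $M_3$ is bounded for $a<5/2$, and
$-M_3\asymp T^{2a-5}$ for $a>5/2$. In terms of $L$,
\begin{equation}
\begin{aligned}
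-M_3&\asymp L^{-\Delta_3},&\qquad\Delta_3&=6-10\eps/3&\qquad&(\eps>9/5),\\
M_4&\asymp L^{-\Delta_4},&\Delta_4&=8-16\eps/3&&(\eps>3/2).
\end{aligned}
\label{dims}
\end{equation}
At fixed bare parameters, the mean value of a scaling operator of dimension
$\Delta$ varies as $L^{-\Delta}$ \cite{book}. Thus the Galilean invariant
operators $\tr A^TAA$ and $\tr(A^TA)^2$ contain dangerous operators with the
dimensions (\ref{dims}). The expressions for $\Delta_3$ and $\Delta_4$ reduce
to the canonical dimensions at $\eps=0$ and have no higher terms in $\eps$.

The higher moments follow from the same rule. The chords cut the disc into
faces. Summing over chains of faces bounded by two chords and two links
replaces a chord by a ladder $U=w+wK^2w+\cdots$, where $K^2$ is the kernel in
(\ref{chi}). What remains is a planar tree with faces as vertices and ladders
as edges. Its leaves are the faces with one chord and one joint; a ladder that
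ends at a leaf equals $P$. By (\ref{chi}), $(\chi'/\sigma)'=-2w\chi$. A second
solution of this equation is $\chi N$, with
$N(\sigma)=2\int_0^\sigma s\chi^{-2}ds$, and the Green function built from the
two solutions gives
\begin{equation}
U(s,s')=w(s)\delta(s-s')+P(s)P(s')\,N(\min(s,s')).
\label{U}
\end{equation}

Let $\eps>3/2$. By (\ref{est}), $N(\sigma)$ approaches a constant $N\asymp1$
for $1\ll\sigma\lesssim T$. Bound each link by $\sqrt{ss'}$ and use H\"older's
inequality, $\int s^pP\,ds\lesssim B^p$ for $0\le p\le1$. The first term of
(\ref{U}) contributes $O(1)$, except when it carries the weight $s^2$; it then
gives $O(\ln T)$, which is small compared with $B^2$. A tree with $k$ links is
therefore $O(B^k)$.

Consider a face, other than a leaf, with $j$ chords, $i$ joints and $j-i$
links. Around the face, $G$ and $G^T$ are interchanged at every chord and every
joint, so $j-i$ is even. The case $j=2$, $i=0$ has been summed. Hence
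$j-i\le2(j+i-2)$, with equality only for $j=4$, $i=0$. The tree has
$2+\sum(j-2)$ leaves and the trace has $2n$ joints, so $\sum(j+i-2)=2n-2$. It
follows that $k\le4(n-1)$, with equality only for trees made of $n-1$ faces
with four chords and no joints.

These are ternary trees, counted by the Fuss--Catalan numbers. Each of their
faces gives $V$, which is dominated by times of order $T$. Each of their $n-2$
inner ladders then gives $N$. For $n\ge2$ we obtain
\begin{equation}
M_{2n}=\frac{1}{2n-1}\binom{3n-3}{n-1}V^{n-1}N^{n-2}\,[1+o(1)]
\asymp L^{-(n-1)\Delta_4}.
\label{FC}
\end{equation}
The spectrum of dangerous dimensions is thus unbounded below. Some ratios are
nevertheless universal; for example, $M_4M_8/M_6^2\to4/3$. The same numbers
occur in the resolvent of a circular element near its spectral edge
\cite{HKS}.

Formulas (\ref{rho}) and (\ref{M}) also cover forcing at large scales only,
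with $\lambda$ in (\ref{force}) confined to a fixed band. As $\nu\to0$, the
function $2\nu\Psi=F(\rho)$ has a finite limit with an exponential tail. Hence
$M_2\propto\nu^{-1}$, $M_3\propto\nu^{-2}$ and $M_4\propto\nu^{-4}$. In terms of
the Reynolds number, $-{\cal S}_0\propto{\rm Re}^{1/2}$ and
${\cal F}_0\propto{\rm Re}^2$.

\section{The inertial-range skewness and flatness factors}

Let $\ell$ lie in the inertial range. Define $\tau$ by $\rho(\tau)=R_0$, so
that $1\ll\tau\ll T$ and $T/\tau\asymp(L/\ell)^z$. We shall show that
\begin{equation}
M_2\asymp\ell^{-2z},\qquad-{\cal S}_\ell\asymp1,\qquad
{\cal F}_\ell\asymp(L/\ell)^\zeta,\qquad
\zeta=\begin{cases}0,&0<\eps<3/2,\\ 16\eps/3-8,&3/2<\eps<9/5,\\
4-4\eps/3,&9/5<\eps<2.\end{cases}
\label{main}
\end{equation}

The function $\rho(\sigma+\tau)-\rho(\sigma)$ equals $R_0$ at $\sigma=0$, and
its derivative is $4\int_\sigma^{\sigma+\tau}sF(\rho)\,ds$. When it is
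substituted for $h$ in the right-hand side of (\ref{h}), that side has the
smaller derivative $4\sigma\int_\sigma^{\sigma+\tau}F(\rho)\,ds$. The map in
(\ref{h}) is an increasing contraction, so
\begin{equation}
R_0\le h\le\rho(\sigma+\tau)-\rho(\sigma),\qquad
w\asymp(\sigma+\tau)^{-3}\quad(\sigma\le T).
\label{hb}
\end{equation}

As $R_0$ grows, $w$ decreases, and so does $\chi=\partial h/\partial R_0$. Thus
$h$ is concave in $R_0$, and for $C>1$
\begin{equation}
\frac{h(CR_0)-h(R_0)}{CR_0}\le\chi\le\frac{h(R_0)}{R_0}.
\label{conc}
\end{equation}
Wherever $h$ obeys two-sided bounds by a positive power of $R_0$, a large
enough $C$ gives $\chi\asymp h/R_0$.

Put $\gamma=h/\rho'$. Equations (\ref{h}) and (\ref{rho}) give
$(h'/\sigma)'=4[F(\rho+h)-F(\rho)]$ and $(\rho''/\sigma)'=4F'(\rho)\rho'$. We
form their Wronskian and integrate from infinity, where $h'/\sigma$ and
$\rho''/\sigma$ vanish:
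\begin{equation}
\gamma'=-\frac{4\sigma}{\rho'^2}\,I(\sigma),\qquad
I(\sigma)=\int_\sigma^\infty\rho'\,[F(\rho+h)-F(\rho)-F'(\rho)h]\,ds\ge0 .
\label{gam}
\end{equation}
So $\gamma$ decreases, and $\gamma(\tau)\asymp\tau$ by (\ref{hb}). On
$[\tau,T]$ we have $h\lesssim\rho$, and the integrand of $I$ is
$\asymp\rho'F''(\rho)h^2\asymp s^{2a-6}\gamma^2$. The range $s>T$ contributes
at most a constant times $I_T\equiv T^{2a-5}\gamma(T)^2$.

First let $\eps<9/5$, that is, $a<5/2$. Then
$I(\sigma)\lesssim\sigma^{2a-5}\gamma(\sigma)^2$, and (\ref{gam}) gives
$(1/\gamma)'\lesssim\sigma^{-2}$. Hence $\gamma\asymp\tau$ on $[\tau,T]$. By
(\ref{conc}) and $\chi\ge1$, we get $\chi\asymp(1+\sigma/\tau)^{a-1}$. The
estimates (\ref{est}) for $w$ and $\chi$ therefore hold with time measured in
units of $\tau$, and the arguments of Sec.~IV apply with $T$ replaced by
$T/\tau$. This proves (\ref{main}) for $\eps<9/5$. It also gives, for all
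$n\ge1$,
\begin{equation}
M_{2n}/M_2^n\asymp(L/\ell)^{(n-1)(16\eps/3-8)}\qquad(3/2<\eps<9/5).
\label{all}
\end{equation}

Now let $\eps>9/5$. For $\tau\le\sigma\le T$, (\ref{gam}) implies
\begin{equation}
\gamma(\sigma)\lesssim\gamma(T)+\sigma^{4-2a}I(\sigma),\qquad
I(\sigma)\lesssim I_T+\int_\sigma^Ts^{2-2a}I(s)^2\,ds .
\label{ric}
\end{equation}
We claim that $I_T\asymp\tau^{2a-3}$. On one side,
$\tau\gtrsim\gamma(\tau)-\gamma(2\tau)\gtrsim\tau^{4-2a}I(2\tau)$, and so
$I_T\lesssim I(2\tau)\lesssim\tau^{2a-3}$. On the other side, suppose that
$I_T\le c\,\tau^{2a-3}$ with a small $c$. Comparison of the second inequality in
(\ref{ric}) with the corresponding Riccati equation gives
$I(\tau)\lesssim I_T$. The first inequality then gives
$\gamma(\tau)\lesssim(\sqrt c+c)\,\tau$, contrary to $\gamma(\tau)\asymp\tau$.

Thus $\gamma(T)\asymp\tau(\tau/T)^{a-5/2}$, and (\ref{ric}) with (\ref{conc})
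yields
\begin{equation}
\chi\lesssim(T/\tau)^{3/2}(\sigma/T)^{a-1}+(\sigma/\tau)^{3-a}
\quad(2\tau\le\sigma\le T),\qquad
\chi\asymp(T/\tau)^{3/2}\quad(T/2\le\sigma\le T).
\end{equation}
For $\sigma\le2\tau$ we have $\chi\asymp1$. Substitution in (\ref{M}), with
$\chi\ge1$ for the lower bounds, gives $M_2\asymp\tau^{-2}$ and
$-M_3\asymp\tau^{-3}$. It also gives $B\lesssim\tau^{-1}(T/\tau)^{1/2}$, and
then $V\asymp\tau^{-4}(T/\tau)^2$ by (\ref{Vb}). Hence
${\cal F}_\ell\asymp(L/\ell)^{2z}$, which completes the derivation of
(\ref{main}).

It is instructive to compare (\ref{main}) with the plain $\eps$ expansion. On
the scaling solution, to lowest order, $\chi=1$ and
$w=(\eps/3)(\sigma+\tau)^{-3}$. Then (\ref{M}) gives
${\cal S}_\ell^2=\eps/54+O(\eps^2)$ and ${\cal F}_\ell=2+\eps/9+O(\eps^2)$.
Extrapolated to $\eps=2$ in the manner of \cite{two}, the second series would
suggest a flatness close to its Gaussian value $2$. The summed series shows
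that the flatness has no finite limit as $L\to\infty$ once $\eps$ exceeds
$3/2$.

\section{Conclusion}

For $d\to\infty$ we have extended the RG calculation of universal ratios from
the low orders of the $\eps$ expansion to all orders, and from two-point
functions to the trace moments of the velocity gradient. The summation agrees
with the five known coefficients of $\omega$ and with two exact balance
relations.

The main results are the dangerous Galilean invariant operators (\ref{dims}),
the law (\ref{FC}) for the higher moments, and the inertial-range exponents
(\ref{main}) and (\ref{all}). The second-order function and the skewness keep
the scaling predicted by the RG up to $\eps=2$, so calculations confined to
them do not show the intermittency. For the fourth moment the assumption of a
finite limit $L\to\infty$ fails as soon as $\eps>3/2$.

The order of limits matters. By (\ref{flat}), the expansion in $1/d$ cannot
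remain uniform once ${\cal F}_\ell$ is of order $d$, and the exponents at fixed
$d$ and $L/\ell\to\infty$ may differ from ours. We have also not calculated the
$1/d$ correction to the Kolmogorov constant itself. Symmetry allows the
operator of dimension $8-16\eps/3$ to enter the expansion of $S_2$ at that
order, but whether its coefficient is nonzero remains open.

\begin{thebibliography}{99}
\bibitem{Frisch} U.~Frisch, {\it Turbulence: The Legacy of A.~N.~Kolmogorov}
(Cambridge University Press, 1995).
\bibitem{RG} D.~Forster, D.~R.~Nelson, M.~J.~Stephen, Phys. Rev. A {\bf 16},
732 (1977); C.~De~Dominicis, P.~C.~Martin, Phys. Rev. A {\bf 19}, 419 (1979).
\bibitem{book} L.~Ts.~Adzhemyan, N.~V.~Antonov, A.~N.~Vasil'ev, {\it The Field
Theoretic Renormalization Group in Fully Developed Turbulence} (Gordon and
Breach, 1999).
\bibitem{two} L.~Ts.~Adzhemyan, N.~V.~Antonov, M.~V.~Kompaniets,
A.~N.~Vasil'ev, {\it Renormalization group in the statistical theory of
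turbulence: two-loop approximation}, arXiv preprint (May 2002).
\bibitem{twolong} L.~Ts.~Adzhemyan, N.~V.~Antonov, M.~V.~Kompaniets,
A.~N.~Vasil'ev, Int. J. Mod. Phys. B {\bf 17}, 2137 (2003); nlin/0207007.
\bibitem{improved} L.~Ts.~Adzhemyan, J.~Honkonen, M.~V.~Kompaniets,
A.~N.~Vasil'ev, Phys. Rev. E {\bf 71}, 036305 (2005).
\bibitem{three} L.~Ts.~Adzhemyan, N.~V.~Antonov, P.~B.~Gol'din, T.~L.~Kim,
M.~V.~Kompaniets, J. Phys. A {\bf 41}, 495002 (2008).
\bibitem{four} L.~Ts.~Adzhemyan, Yu.~Kirienko, arXiv:2406.14575;
L.~Ts.~Adzhemyan, D.~A.~Evdokimov, M.~V.~Kompaniets, Nucl. Phys. B {\bf 1008},
116716 (2024).
\bibitem{five} L.~Ts.~Adzhemyan, D.~A.~Davletbaeva, D.~A.~Evdokimov,
M.~V.~Kompaniets, arXiv:2610.01507.
\bibitem{Kraich} L.~Ts.~Adzhemyan, N.~V.~Antonov, A.~N.~Vasil'ev, Phys. Rev. E
{\bf 58}, 1823 (1998).
\bibitem{AVP} L.~Ts.~Adzhemyan, A.~N.~Vasil'ev, Yu.~M.~Pis'mak, Theor. Math.
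Phys. {\bf 57}, 1131 (1983).
\bibitem{six} L.~Ts.~Adzhemyan, N.~V.~Antonov, T.~L.~Kim, Teor. Mat. Fiz.
{\bf 100}, 382 (1994).
\bibitem{eight} N.~V.~Antonov, S.~V.~Borisenok, V.~I.~Girina, Theor. Math.
Phys. {\bf 106}, 75 (1996).
\bibitem{Runov} A.~V.~Runov, chao-dyn/9906026.
\bibitem{FFO} G.~Falkovich, I.~Fouxon, Y.~Oz, J. Fluid Mech. {\bf 644}, 465
(2010).
\bibitem{FFR} J.-D.~Fournier, U.~Frisch, H.~A.~Rose, J. Phys. A {\bf 11}, 187
(1978).
\bibitem{CI} P.~Constantin, G.~Iyer, Comm. Pure Appl. Math. {\bf 61}, 330
(2008).
\bibitem{DE} T.~D.~Drivas, G.~L.~Eyink, J. Fluid Mech. {\bf 829}, 153 (2017).
\bibitem{NS} A.~Nica, R.~Speicher, {\it Lectures on the Combinatorics of Free
Probability} (Cambridge University Press, 2006).
\bibitem{HKS} U.~Haagerup, T.~Kemp, R.~Speicher, {\it Resolvents of R-diagonal
operators}, arXiv:0811.3125, Theorem 3.11.
\end{thebibliography}

\end{document}
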